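\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{framed}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\set}[1]{\left\{ #1 \right\}}

\title{A proof of the neutral letter conjecture\\ using saturated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the objectives, and more generally the valuations, for which a player can play optimally without memory in all games on graphs.
Ohlmann characterised these positional valuations by the existence of well-ordered monotone universal graphs,
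under the hypothesis that some letter is neutral.
His neutral letter conjecture states that adding such a letter never destroys positionality.
It was known to hold for $\omega$-regular objectives.

We prove the conjecture for all valuations, with no assumption of prefix independence or of topological complexity.
It follows that the characterisation by universal graphs holds unconditionally.
We also prove the corresponding statement for finite games over a finite alphabet.

Our tool is the saturation argument used for mean payoff games, in which edges of weight zero are added to a graph until they order its vertices.
We show how to carry it out when no letter can play the role of zero.
\end{abstract}

\section{Introduction}
In a game of infinite duration two players, Eve and Adam, move a token through a graph whose edges carry letters.
A play spells an infinite word, and a valuation says how much this word costs Eve.
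The valuation is positional if in every game she can minimise her cost by fixing one outgoing edge at each of her vertices.

\paragraph*{Early results}
Positionality was first proved for individual valuations, such as mean payoff over finite graphs~\cite{EM79} and parity over arbitrary graphs~\cite{EJ91}.
Positionality for both players at once was characterised by Gimbert and Zielonka~\cite{GZ05} over finite graphs,
and by Colcombet and Niwi\'nski~\cite{CN06} for prefix-independent objectives over arbitrary graphs.
Kopczy\'nski~\cite{Kop08} undertook a systematic study of positionality for Eve alone.
He distinguished games in which every edge carries a letter from games in which some edges are silent,
which raises the question whether the two models have the same positional objectives.

\paragraph*{Universal graphs}
Fijalkow, Gawrychowski, and Ohlmann~\cite{FGO18} analyse a class of algorithms for mean payoff games through universal graphs.
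The step that turns an automaton into a universal graph is a \emph{saturation} argument, which they adapt from Colcombet and Fijalkow~\cite{CF18}.
One takes a graph without negative cycles and adds edges for as long as no negative cycle appears.
In a maximal graph the edges of weight $0$ form a total preorder, and a path may jump along this preorder at any time without harm.

The argument relies on the fact that the weight $0$ is invisible to the objective.
Its extensions to other positional objectives~\cite{CF19,CFGO22} accordingly use a \emph{neutral letter}, which is the same thing as allowing silent edges.

\paragraph*{Towards a characterisation}
Ohlmann~\cite{Ohl23} brought these ideas to infinite graphs.
He proved that a valuation with well-ordered monotone universal graphs is positional, and that the converse holds if the valuation has a neutral letter.
The \emph{neutral letter conjecture}, posed in the same paper, says that a positional valuation remains positional when a fresh neutral letter is added.
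It is what was missing to make this result a characterisation of all positional valuations.

\paragraph*{Recent contributions}
Later results inherit the hypothesis, for instance the description of prefix-independent positional objectives in $\mathbf{\Sigma}^0_2$ by Ohlmann and Skrzypczak~\cite{OS24}.
The closest result to ours is due to Casares and Ohlmann~\cite{CO24}, who proved the conjecture for $\omega$-regular objectives through an analysis of their parity automata.
To our knowledge the general case was open.
The analogous statement for strategies with memory is false: Casares~\cite{Cas22} showed that silent edges can increase the memory required by a Muller objective.

\paragraph*{Contributions}
We prove the conjecture in full.
Section~\ref{sec:universal} reduces it to a statement about graphs:
the vertices of any graph can be well-ordered so that jumping downwards, even at every step, does not increase values.
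Section~\ref{sec:saturation} contains one round of saturation without a neutral letter.
It only yields an order along which one may jump as long as one pauses infinitely often.
The last two sections remove the pauses.

\paragraph*{Section~\ref{sec:finite}: Games over finite graphs}
For a valuation over a finite alphabet which is positional over finite games:
\begin{itemize}
\item Every finite graph can be completed into a totally ordered monotone graph with the same vertices and the same values.
\item Adding a neutral letter preserves positionality over finite games.
\end{itemize}
Here we pass to a maximal set of jumps, as in~\cite{FGO18}.

\paragraph*{Section~\ref{sec:arbitrary}: Games over arbitrary graphs}
For every valuation:
\begin{itemize}
\item It is positional if and only if it has well-ordered monotone universal graphs.
\item It is positional if and only if its extension by a neutral letter is positional.
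\end{itemize}
Here we cannot appeal to maximality, since the condition on infinite paths need not pass to increasing unions.
We show that seven rounds of saturation, combined by voting, are enough.

\section{Definitions}
We fix a non-empty alphabet $C$, possibly infinite. We use the axiom of choice freely.

\paragraph*{Valuations}
A valuation is a map $\val$ from $C^\omega$ to a complete linear order. Eve prefers small values.
An objective $W \subseteq C^\omega$ is identified with the valuation equal to $0$ on $W$ and to $1$ elsewhere.

\paragraph*{Graphs}
A graph $G$ over $C$ consists of a set $V$ of vertices, of any cardinality, and a set $E \subseteq V \times C \times V$ of edges, such that every vertex has an outgoing edge.
It is finite if $V$ and $E$ are.
The label of a path is the word read along it.
We write $\val_G(v)$ for the supremum of $\val(w)$ over the labels $w$ of infinite paths from $v$.

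\paragraph*{Games}
A game $\G$ is a graph whose vertices are partitioned between Eve and Adam.
A strategy $\sigma$ assigns to each finite path ending in a vertex of Eve an edge leaving that vertex.
A path is consistent with $\sigma$ if it follows these prescriptions, and a play is an infinite path.
We write $\val_\sigma(v)$ for the supremum of the values of the plays from $v$ consistent with $\sigma$, and
\[
\opt(v) = \inf_\sigma \val_\sigma(v).
\]

\paragraph*{Positional strategies}
A strategy is positional if its choice depends only on the last vertex, and optimal if $\val_\sigma(v) = \opt(v)$ for all $v$.
As in~\cite{Ohl23}, a valuation is \emph{positional} if every game has an optimal positional strategy.
It is \emph{positional over finite games} if every finite game has one.

\paragraph*{Neutral letters}
Let $\eps \notin C$. For $w \in (C \cup \set{\eps})^\omega$, let $\overline{w}$ be obtained by erasing all occurrences of~$\eps$, and set
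\[
\val^\eps(w) =
\begin{cases}
\val(\overline{w}) & \text{if $\overline{w}$ is infinite,}\\
\inf_{w' \in C^\omega} \val(\overline{w} w') & \text{otherwise.}
\end{cases}
\]
Values in graphs and games over $C \cup \set{\eps}$ always refer to $\val^\eps$.
\begin{framed}
\noindent\textbf{Neutral letter conjecture}~\cite{Ohl23}: if $\val$ is positional, then so is $\val^\eps$.
\end{framed}

We call $c_* \in C$ a \emph{best letter} if $\val(u c_*^\omega) \le \val(uw)$ for all $u \in C^*$ and $w \in C^\omega$.
In that case the infimum above equals $\val(\overline{w} c_*^\omega)$.

\begin{fact}\label{fact:best}
A best letter exists if $\val$ is positional, and also if $C$ is finite and $\val$ is positional over finite games.
\end{fact}
\begin{proof}
Consider the game with vertex set $C^*$, all owned by Eve, with the edges $(cu,c,u)$ and with a loop for each letter on the empty word.
An optimal positional strategy picks one loop, and its letter is a best letter.
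In the finite case, restrict the game to words of length at most $\ell$, and take a letter which is picked for infinitely many $\ell$.
\end{proof}

\paragraph*{Well-orders}
We identify an order with the relation $\set{(y,x) : y \ge x}$. We will use Zermelo's construction twice.

\begin{fact}\label{fact:zermelo}
Suppose $g(S) \in S$ for every non-empty $S \subseteq V$.
Then there is a well-order on $V$ such that $g(\set{y : y \ge x}) = x$ for all $x \in V$.
\end{fact}
\begin{proof}
Enumerate $V$ by $x_\alpha = g(V \setminus \set{x_\beta : \beta < \alpha})$ until no element is left.
\end{proof}

\section{Universal graphs}\label{sec:universal}
This section explains why it is enough to order graphs.
The framework is that of~\cite{Ohl23}; we include proofs so that they cover both the finite and the infinite setting.

\subsection*{Definition of universal graphs}
A homomorphism $\phi : G \to U$ is a map on vertices sending each edge $(v,c,v')$ to an edge $(\phi(v),c,\phi(v'))$.
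It always satisfies $\val_U(\phi(v)) \ge \val_G(v)$, and it \emph{preserves values} if equality holds for all $v$.

\begin{definition}
A graph $U$ is \emph{$\kappa$-universal} if every graph with fewer than $\kappa$ vertices has a value-preserving homomorphism into $U$.
It is \emph{well-monotone} if it is equipped with a well-order such that,
whenever $(x,c,y')$ is an edge, $y \ge x$, and $y' \ge x'$, also $(y,c,x')$ is an edge.
\end{definition}

In a well-monotone graph $y \ge x$ implies $\val_U(y) \ge \val_U(x)$.

A \emph{run} in a graph $G = (V,E)$ is a sequence $(y_t,x_t,c_t)_{t \in \N}$ with $y_t, x_t \in V$ and $(x_t,c_t,y_{t+1}) \in E$ for all $t$. We picture it as
\[
y_0 \dashrightarrow x_0 \xrightarrow{c_0} y_1 \dashrightarrow x_1 \xrightarrow{c_1} y_2 \dashrightarrow \cdots
\]
The pair $(y_t,x_t)$ is the \emph{jump} at time $t$, and it is \emph{trivial} if $y_t = x_t$.
The run is \emph{harmless} if its label satisfies $\val(c_0 c_1 \cdots) \le \val_G(y_0)$.

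\begin{definition}
A reflexive relation $D \subseteq V \times V$ is \emph{compatible} with $G$ if every run whose jumps all belong to $D$ is harmless.
\end{definition}

Given a well-order on $V$, let $\widehat{G}$ have the edge $(y,c,x')$ whenever $y \ge x$ and $y' \ge x'$ for some $(x,c,y') \in E$.
This graph is well-monotone and contains $G$.

\begin{fact}\label{fact:closure}
If the well-order is compatible with $G$, then $\val_{\widehat{G}} = \val_G$.
\end{fact}
\begin{proof}
By transitivity, a path in $\widehat{G}$ yields a run in $G$ with the same origin and label, whose jumps belong to the well-order.
\end{proof}

\subsection*{From monotone graphs to positional strategies}
A \emph{strategy graph} for a game $\G$ is a graph $H$ with a surjective homomorphism $p : H \to \G$ such that,
if $p(h)$ belongs to Adam, every edge leaving $p(h)$ is the image of an edge leaving $h$.
It is \emph{optimal} if $\inf \set{\val_H(h) : p(h) = v} \le \opt(v)$ for all $v$.
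Every game has an optimal strategy graph:
take the disjoint union, over all $\sigma$ and $v$, of the trees of finite paths from $v$ consistent with $\sigma$.

\begin{lemma}[\cite{Ohl23}]\label{lem:positional}
If an optimal strategy graph for $\G$ has a value-preserving homomorphism into a well-monotone graph, then $\G$ has an optimal positional strategy.
\end{lemma}
\begin{proof}
Let $\phi : H \to U$ be this homomorphism.
For each $v$ choose $h_v \in p^{-1}(v)$ minimising $\phi(h_v)$, and put $\psi(v) = \phi(h_v)$.
If $v$ belongs to Eve, let $\sigma(v)$ be the image of some edge leaving $h_v$.

Every edge $(v,c,v')$ allowed by $\sigma$ is the image of an edge $(h_v,c,h')$.
Since $\phi(h') \ge \psi(v')$, monotonicity gives the edge $(\psi(v),c,\psi(v'))$ in $U$.
Hence for all $h \in p^{-1}(v)$,
\[
\val_\sigma(v) \le \val_U(\psi(v)) \le \val_U(\phi(h)) = \val_H(h),
\]
and so $\val_\sigma(v) \le \opt(v)$.
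\end{proof}

\subsection*{Adding a neutral letter}

\begin{lemma}\label{lem:eps}
Assume that there is a best letter $c_*$ and that every graph over $C$ has a compatible well-order.
Then every graph $H$ over $C \cup \set{\eps}$ has a value-preserving homomorphism into a well-monotone graph.
If $H$ is finite, the assumption on graphs is only needed for finite ones.
\end{lemma}
\begin{proof}
Let $G$ have the vertices of $H$ and a new vertex $\bot$.
For $c \in C$, it has the edge $(v,c,v')$ if $H$ has a path from $v$ to $v'$ with label in $\eps^* c$.
It also has the edge $(v,c_*,\bot)$ for every $v$, including $\bot$.
It is finite if $H$ is.

We have $\val_G(v) \le \val^\eps_H(v)$ for $v \ne \bot$.
Indeed, a path from $v$ avoiding $\bot$ expands into a path of $H$.
A path reaching $\bot$ has label $u c_*^\omega$, where $u$ is read, up to $\eps$, along a finite path of $H$ from $v$,
and any infinite extension of the latter has value at least $\val(u c_*^\omega)$.

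Take a well-order compatible with $G$, and let $U$ be $\widehat{G}$ together with the edges $(y,\eps,x)$ for $y \ge x$.
It is well-monotone.
By monotonicity, erasing $\eps$ from the label of a path of $U$ from $y$ leaves the label of a path of $\widehat{G}$ from $y$.
If that path is finite it extends to an infinite one.
In both cases the value is at most $\val_{\widehat{G}}(y)$, so $\val^\eps_U(y) \le \val_G(y)$ by Fact~\ref{fact:closure}.

Say that $x$ \emph{covers} $v$ if for every edge $(v,c,v')$ of $G$, the triple $(x,c,v')$ is an edge of $\widehat{G}$.
Let $\phi(v)$ be the least vertex covering $v$. As $v$ covers itself, $\phi(v) \le v$.
We check that $\phi : H \to U$ is a homomorphism.
An edge $(v,c,v')$ of $H$ with $c \in C$ gives the edge $(\phi(v),c,v')$, hence $(\phi(v),c,\phi(v'))$.
If $(v,\eps,v')$ is an edge of $H$, then every vertex covering $v$ covers $v'$, so $\phi(v) \ge \phi(v')$.
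Finally
$\val^\eps_U(\phi(v)) \le \val^\eps_U(v) \le \val_G(v) \le \val^\eps_H(v)$.
\end{proof}

\section{Saturating graphs using games}\label{sec:saturation}
With a neutral letter, a compatible well-order is obtained from the following game~\cite{Ohl23}.
Adam follows a path in $G$, and after each edge he offers a set containing the current vertex.
Eve picks the element of this set from which he continues.
She can do well by always picking the current vertex, so she can do as well positionally, and her choices define the order.

Without a neutral letter, Eve cannot hand the token back to Adam without producing a letter, and this letter should be his choice.
We therefore let Adam announce in advance how he would continue from each element of the set.
Announcements can be nested, but from time to time Adam needs a turn of his own to make new ones, and on that turn Eve cannot jump.
We use these turns to let him perform jumps found in earlier rounds of saturation.

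A set of natural numbers is \emph{$1$-sparse} if it contains no two consecutive numbers, and \emph{$\omega$-sparse} if its complement is infinite.
Both properties pass to subsets.

\begin{definition}
Let $d \in \set{1,\omega}$. A reflexive relation $P$ on the vertices of $G$ is \emph{$d$-safe}
if every run whose jumps belong to $P$, and are trivial outside a $d$-sparse set of times, is harmless.
\end{definition}

The identity relation is $d$-safe. The next lemma enlarges a safe relation.

\begin{lemma}\label{lem:extension}
Assume that either $d = \omega$ and $\val$ is positional, or $d = 1$, the graph $G$ is finite, and $\val$ is positional over finite games.
For every $d$-safe relation $P$ there is a well-order $R$ on $V$ with the following property.
\begin{itemize}
\item[$(\star)$] If $I,J$ are disjoint $d$-sparse sets, then every run whose jumps belong to $P$ at times in $I$,
belong to $R$ at times in $J$, and are trivial at all other times, is harmless.
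\end{itemize}
In particular $P \cup R$ is $d$-safe.
\end{lemma}

\begin{proof}
We construct a game over $C$, whose vertices we call positions to distinguish them from those of $G$.

\medskip\noindent\emph{The positions.}
Adam owns the pairs $(y,n)$ with $y \in V$, $n \in \N$ and $n \le d$. Such a pair is a \emph{position for $y$}.
Eve owns the menus, defined together with moves as follows.
\begin{itemize}
\item A \emph{move from $x$} is a tuple $(x,c,y,q)$ where $(x,c,y) \in E$ and $q$ is a position for $y$.
If $d = 1$ we require that $q$ belongs to Adam.
\item A \emph{menu} is a function $T$ whose domain is a non-empty subset of $V$ and such that each $T(x)$ is a move from $x$.
It is a position for every element of its domain.
\end{itemize}
For $d = 1$ there are finitely many positions.
For $d = \omega$ the definition is inductive: we start from Adam's positions, and at each ordinal stage add the menus which only mention positions from earlier stages.
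Let $\lambda > |V|$ be an infinite regular cardinal.
A menu mentions at most $|V|$ positions, so the set of positions built at stages below $\lambda$ is closed under forming menus. This is our set of positions.

\medskip\noindent\emph{The edges.}
There is an edge with letter $c$ to the position $q$:
\begin{itemize}
\item from a menu $T$, if $T(x) = (x,c,y,q)$ for some $x$ and $y$;
\item from $(y,0)$, if there is $(y,c,y') \in E$ such that $q$ is a position for $y'$;
\item from $(y,n)$ with $n \ge 1$, if there are $(y,x) \in P$ and $(x,c,y') \in E$ such that $q$ is either $(y',n-1)$ or a menu whose domain contains $y'$.
\end{itemize}
Every position has an outgoing edge, and the game is finite if $d = 1$.

\medskip\noindent\emph{The values.}
We claim that
\begin{equation}\label{eq:value}
\opt(q) \le \val_G(y) \quad \text{whenever $q$ is a position for $y$.}
\end{equation}
Starting from $y_0 = y$, Eve remembers a vertex $y_t$ such that the position at time $t$ is a position for $y_t$.
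At a menu $T$ she follows the move $T(y_t) = (y_t,c_t,y_{t+1},q')$ and sets $x_t = y_t$.
When Adam takes an edge, she chooses $x_t$ and $y_{t+1}$ witnessing its existence, with $x_t = y_t$ if he moves from $(y_t,0)$.
Each resulting play has the label of a run from $y$ with jumps in $P$.
Non-trivial jumps only occur at positions $(y_t,n)$ with $1 \le n \le d$, and along consecutive such positions $n$ decreases.
So they occur at a $d$-sparse set of times and the run is harmless. This proves~\eqref{eq:value}.

\medskip\noindent\emph{The order.}
Let $\sigma$ be an optimal positional strategy. For each menu $T$, let $f(T)$ be a move in the image of $T$ which induces the edge $\sigma(T)$.
We claim that every non-empty $S \subseteq V$ contains a vertex $g(S)$ such that
\begin{equation}\label{eq:select}
\text{every move from $g(S)$ is equal to $f(T)$ for some menu $T$ with domain $S$.}
\end{equation}
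Otherwise, choose for each $x \in S$ a move $T_0(x)$ from $x$ which is not of this form.
Then $T_0$ is a menu with domain $S$ and $f(T_0)$ is one of the chosen moves, a contradiction.
We let $R$, also written $\ge$, be the well-order obtained from $g$ by Fact~\ref{fact:zermelo}.

\medskip\noindent\emph{Proof of $(\star)$.}
Consider a run $(y_t,x_t,c_t)_{t \in \N}$ as in the statement. We define a position $q_t$ for $y_t$, for every $t$.

For $t \notin J$ let $q_t = (y_t,n_t)$, where $n_t \ge 0$ is least such that $t + n_t \notin I$.
Since $I$ is $d$-sparse, $n_t$ exists and $n_t \le d$.

The set $J$ is a union of maximal intervals, all finite, and we treat each from right to left.
Let $t \in J$ and suppose $q_{t+1}$ is defined.
Then $m_t = (x_t,c_t,y_{t+1},q_{t+1})$ is a move from $x_t$; note that if $d = 1$ then $t+1 \notin J$, so $q_{t+1}$ belongs to Adam.
The set $S = \set{y : y \ge x_t}$ satisfies $g(S) = x_t$.
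By~\eqref{eq:select} there is a menu $q_t$ with domain $S$ and $f(q_t) = m_t$.
It is a position for $y_t$ because $y_t \ge x_t$.

We check that $(q_t,c_t,q_{t+1})$ is always an edge allowed by $\sigma$.
For $t \in J$ it is the edge $\sigma(q_t)$.
For $t \in I$ we have $n_t \ge 1$ and $(y_t,x_t) \in P$, and $q_{t+1}$ is a menu or $(y_{t+1},n_t - 1)$.
For the remaining $t$ we have $n_t = 0$ and $x_t = y_t$.
Therefore, by~\eqref{eq:value},
\[
\val(c_0 c_1 \cdots) \le \val_\sigma(q_0) = \opt(q_0) \le \val_G(y_0).
\]

To see that $P \cup R$ is $d$-safe, split the $d$-sparse set of times of non-trivial jumps into those where the jump is in $P$ and the others, and apply $(\star)$.
\end{proof}

\section{Games over finite graphs}\label{sec:finite}
In this section the alphabet $C$ is finite and $\val$ is positional over finite games.

\begin{theorem}\label{thm:finite}
Under these assumptions:
\begin{itemize}
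\item Every finite graph has a compatible total order.
\item The valuation $\val^\eps$ is positional over finite games.
\end{itemize}
\end{theorem}

The second item needs $C$ to be finite.
Over an infinite alphabet, let $W$ consist of the words which start with $ab$ and contain infinitely many distinct letters.
Eve loses all finite games over $C$, so every strategy is optimal.
Once $\eps$ is allowed she needs memory to win from a vertex with an $a$-loop and a $b$-edge to an $\eps$-loop.

\subsection*{Ordering the vertices}

\begin{proposition}\label{prop:finite_order}
Every finite graph has a compatible total order.
\end{proposition}
\begin{proof}
Let $P$ be a $1$-safe relation which is maximal for inclusion, and let $R$ be given by Lemma~\ref{lem:extension}.
Since $P \cup R$ is $1$-safe, maximality gives $R \subseteq P$.
Any run with jumps in $R$ is then harmless, by $(\star)$ with $I$ the even numbers and $J$ the odd numbers.
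\end{proof}

\subsection*{Positional strategies}
Since only finite graphs have been ordered, we need a finite strategy graph.

\begin{proposition}\label{prop:finite_memory}
Every finite game $\G$ over $C \cup \set{\eps}$ has a finite optimal strategy graph.
\end{proposition}

The idea is to summarise each silent phase of a play.
In every other phase Eve proposes a set of outcomes and Adam picks one, and in the remaining phases the roles are exchanged.

\begin{proof}
Let $c_*$ be a best letter and $O$ the set of edges of $\G$ with a letter in $C$.
A set $X \subseteq O$ is \emph{enforceable from $v$} if Eve has a strategy such that, in each consistent play from $v$, the first edge in $O$ belongs to $X$ if it exists.
Supersets of enforceable sets are enforceable, and so is $O$.
A set $Y \subseteq O$ is a \emph{transversal at $v$} if it meets every set enforceable from $v$.

We define a finite game $\B$ over $C$.
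Adam has a vertex for each $X \subseteq O$, Eve has a vertex for each non-empty $Y \subseteq O$, and there is a vertex $\bot$ whose only edge is a $c_*$-loop.
\begin{itemize}
\item From $X$ there is a $c_*$-edge to $\bot$. For each $(v,c,v') \in X$ there are also $c$-edges from $X$ to $\bot$ and to every transversal $Y$ at $v'$.
\item From $Y$, for each $(v,c,v') \in Y$, there is a $c$-edge to every $X$ enforceable from $v'$.
\end{itemize}

\medskip\noindent\emph{From $\G$ to $\B$.}
Let $\sigma$ be a strategy in $\G$ and $v$ a vertex. We claim that
\begin{equation}\label{eq:B}
\opt_{\B}(X) \le \val^\eps_\sigma(v) \quad \text{for some $X$ enforceable from $v$.}
\end{equation}
For a finite path $\rho$ from $v$ consistent with $\sigma$, let $X(\rho)$ be the set of edges which can be the next edge in $O$ in a consistent extension of $\rho$.
It is enforceable from the end of $\rho$.
We take $X = X(\rho)$ for the empty path $\rho$.

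Playing in $\B$ from $X$, Eve maintains such a path $\rho$ with the same letters from $C$ as the current play.
Until $\bot$ is reached, the current vertex is Adam's vertex $X(\rho)$ or a transversal at the end of $\rho$.
When Adam uses an edge $e \in X(\rho)$, she extends $\rho$ silently up to $e$ and then by $e$.
At a transversal $Y$ she picks $e \in Y \cap X(\rho)$, extends $\rho$ in the same way to $\rho'$, and moves to $X(\rho')$.
A play avoiding $\bot$ has the value of a play of $\G$ from $v$ consistent with $\sigma$.
A play reaching $\bot$ has at most such a value, since $c_*$ is a best letter. This proves~\eqref{eq:B}.

\medskip\noindent\emph{From $\B$ to $\G$.}
Let $\tau$ be an optimal positional strategy in $\B$. Say that at $Y$ it uses $e_Y \in Y$ and moves to $X_Y$.
For a vertex $r$ of $\G$ let
\[
K_r = \set{e_Y : Y \text{ is a transversal at } r}.
\]
This set is enforceable from $r$.
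Otherwise it contains no set enforceable from $r$, so $Y = O \setminus K_r$ is a transversal at $r$, and $e_Y$ belongs to both $Y$ and $K_r$.
For $X \subseteq O$ we also write $K_X = X$.

The vertices of $H$ are the pairs $(v,\mu)$, where $\mu$ is a subset of $O$ or a vertex of $\G$, such that $K_\mu$ is enforceable from $v$.
The edges of $\G$ leaving $v$ are lifted to $(v,\mu)$ as follows.
\begin{itemize}
\item An edge $(v,\eps,v')$ leads to $(v',\mu)$, provided this is a vertex of $H$.
\item If $\mu$ is a set, an edge $(v,c,v') \in K_\mu$ leads to $(v',v')$.
\item If $\mu$ is a vertex, an edge $e = (v,c,v') \in K_\mu$ leads to $(v',X_Y)$ for each transversal $Y$ at $\mu$ with $e_Y = e$.
\end{itemize}
By enforceability at least one edge leaving $v$ is lifted, and all are if $v$ belongs to Adam.
So $H$, with the projection on the first component, is a finite strategy graph.

Consider a path of $H$ from $(v,X)$, and let $e_0,e_1,\dots$ be the edges of $O$ it uses.
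Then $e_0 \in X$, next $e_1 = e_Y$ for a transversal $Y$ at the end of $e_0$, next $e_2 \in X_Y$, and so on.
Thus $X, Y, X_Y, \dots$ is a path of $\B$ consistent with $\tau$ with the same letters.
If there are finitely many $e_i$, we finish this path in $\bot$: by the $c_*$-edge if their number is even, and by sending the last of them to $\bot$ if it is odd.
In all cases we get a play with the same value.
Hence $\val^\eps_H(v,X) \le \opt_{\B}(X)$, and $H$ is optimal by~\eqref{eq:B}.
\end{proof}

Theorem~\ref{thm:finite} follows.
Indeed, by Fact~\ref{fact:best} and Proposition~\ref{prop:finite_order}, Lemma~\ref{lem:eps} applies to the strategy graph just constructed,
and Lemma~\ref{lem:positional} for $\val^\eps$ gives an optimal positional strategy.

\section{Games over arbitrary graphs}\label{sec:arbitrary}
We return to an arbitrary alphabet and prove our main result.

\begin{theorem}\label{thm:main}
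For every valuation $\val$, the following are equivalent.
\begin{enumerate}
\item The valuation $\val$ is positional.
\item Every graph has a compatible well-order.
\item For every cardinal $\kappa$ there is a well-monotone $\kappa$-universal graph.
\item The valuation $\val^\eps$ is positional.
\end{enumerate}
\end{theorem}

Results proved for valuations with well-monotone universal graphs thus hold for all positional valuations. We give one example.
Let $W_1 \subseteq C_1^\omega$ and $W_2 \subseteq C_2^\omega$ be objectives over disjoint alphabets which are prefix-independent, that is, invariant under adding and removing finite prefixes.
Their lexicographic product contains a word if its projection on $C_2$ is infinite and in $W_2$, or if this projection is finite and the projection on $C_1$ is in $W_1$.
Ohlmann~\cite{Ohl23} proved that if $W_1$ and $W_2$ satisfy the third item, then so does their product.

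\begin{corollary}
The lexicographic product of any two prefix-independent positional objectives is positional.
\end{corollary}

\subsection*{Jumps found twice}
In Proposition~\ref{prop:finite_order} saturation stopped when it produced an order made of jumps it had already found.
Over an infinite graph this may never happen.
We instead stop after a fixed number of rounds, and keep the jumps which were found at least twice.
For well-orders $R_1,\dots,R_k$ on $V$, let $D(R_1,\dots,R_k)$ be the set of pairs which belong to $R_i$ for at least two indices~$i$.

\begin{proposition}\label{prop:twice}
Let $\val$ be positional. For every graph $G$ and every integer $k \ge 2$, there are well-orders $R_1,\dots,R_k$ such that $D(R_1,\dots,R_k)$ is compatible with $G$.
\end{proposition}
\begin{proof}
For each $y \in V$ and non-empty $u \in C^*$, we add to $G$ a fresh path with label $u$ ending in $y$, and call its first vertex $u \cdot y$.
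For $u$ empty we put $u \cdot y = y$.
In the resulting graph $G^+$ the old vertices keep their values.

Let $P_0$ be the identity on $G^+$. For $i = 1,\dots,k$, let $R_i$ be given by Lemma~\ref{lem:extension} applied to $G^+$ and $P_{i-1}$ with $d = \omega$,
and let $P_i = P_{i-1} \cup R_i$. All the $P_i$ are $\omega$-safe.
We show that the restrictions of the $R_i$ to $V$ are as required.

Consider a run $(y_t,x_t,c_t)_{t \in \N}$ in $G$ with jumps in $D(R_1,\dots,R_k)$.
Let $i$ be the largest index such that the jump belongs to $R_i$ at infinitely many times.
Choose $s$ such that from time $s$ on, no jump belongs to any $R_j$ with $j > i$.
Each jump from time $s$ on belongs to two of $R_1,\dots,R_i$, and therefore to $P_{i-1}$.

Let $J$ be an infinite set of times $t \ge s$, no two of them consecutive, at which the jump is in $R_i$.
Let $I$ be the set of all other times $t \ge s$. Both sets are $\omega$-sparse.
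Put $u = c_0 \cdots c_{s-1}$, and replace the first $s$ steps of the run by the fresh path from $u \cdot y_s$ to $y_s$.
This does not change the label, and $(\star)$ for $P_{i-1}$ and $R_i$ applies to the new run. Hence
\[
\val(c_0 c_1 \cdots) \le \val_{G^+}(u \cdot y_s) = \sup \set{\val(uw) : w \text{ labels an infinite path from } y_s}.
\]
Each word $uw$ on the right labels a run from $y_0$ whose jumps are in $P_k$ and are trivial from time $s$ on.
Since $P_k$ is $\omega$-safe, $\val(uw) \le \val_G(y_0)$. So the original run is harmless.
\end{proof}

\subsection*{Ordering the vertices}
The relation $D(R_1,R_2,R_3)$ is a majority vote, so it is total, but it can have cycles.
We recover a well-order by composing two votes.
For finite sets the next lemma is due to Alon, Brightwell, Kierstead, Kostochka, and Winkler~\cite{ABKKW06}. We need it for well-orders.

\begin{lemma}\label{lem:dominating}
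Let $\le_1,\le_2,\le_3$ be well-orders on a non-empty set $S$.
There is $Z \subseteq S$ with $|Z| \le 3$ such that for every $y \in S$, some $z \in Z$ satisfies $y \ge_i z$ for at least two indices $i$.
\end{lemma}
\begin{proof}
Say that $z \in S$ is \emph{below} a set $X \subseteq S$ if $z \le_1 x$ and $z \le_2 x$ for all $x \in X$.
If some $z$ is below $S$ we take $Z = \set{z}$, so assume there is none.

Let $S_s = \set{x \in S : x \le_3 s}$. We observe that every non-empty $X \subseteq S$ contains an element $s$ such that anything below $S_s$ is below $X$:
take the $\le_3$-larger of the minima of $X$ for $\le_1$ and $\le_2$.
Applying this to $X = S$, there is $s$ such that nothing is below $S_s$. Fix the $\le_3$-least such~$s$.

The set $X = S_s \setminus \set{s}$ is non-empty, because $s$ is below $\set{s}$.
By the observation and the minimality of $s$, some $z$ is below $X$.
Let $a_1$ and $a_2$ be the minima of $S_s$ for $\le_1$ and $\le_2$, and put $Z = \set{z,a_1,a_2}$.

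If $y <_3 s$ then $y \in X$, so $y \ge_1 z$ and $y \ge_2 z$.
If $y \ge_3 s$ then $y \ge_3 a_1$ and $y \ge_3 a_2$. Moreover $y$ is not below $S_s$, so $y >_1 a_1$ or $y >_2 a_2$.
\end{proof}

\begin{proposition}\label{prop:order}
If $\val$ is positional, then every graph has a compatible well-order.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:twice} to $G = (V,E)$ with $k = 4$, and let $D = D(R_1,\dots,R_4)$.
Let $G'$ be the graph on $V$ with an edge $(z,c,y)$ whenever $(z,x) \in D$ and $(x,c,y) \in E$ for some $x$.
It contains $G$, and its paths are runs of $G$ with jumps in $D$, so $\val_{G'} = \val_G$.
Apply Proposition~\ref{prop:twice} to $G'$ with $k = 3$, and let $D' = D(R'_1,R'_2,R'_3)$.

Let $S \subseteq V$ be non-empty, and let $Z \subseteq S$ be given by Lemma~\ref{lem:dominating} for $R'_1,R'_2,R'_3$.
Since $|Z| \le 3$, two of the four orders $R_1,\dots,R_4$ have the same minimum on $Z$. Call it $g(S)$. Then
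\[
\text{for every } y \in S \text{ there is } z \text{ such that } (y,z) \in D' \text{ and } (z,g(S)) \in D.
\]
Let $\ge$ be the well-order obtained from $g$ by Fact~\ref{fact:zermelo}.

Consider a run $(y_t,x_t,c_t)_{t \in \N}$ in $G$ with $y_t \ge x_t$ for all $t$.
Using $S = \set{y : y \ge x_t}$ we find $z_t$ with $(y_t,z_t) \in D'$ and $(z_t,x_t) \in D$.
Then $(y_t,z_t,c_t)_{t \in \N}$ is a run in $G'$ with jumps in $D'$, and so
$\val(c_0 c_1 \cdots) \le \val_{G'}(y_0) = \val_G(y_0)$.
\end{proof}

\subsection*{Positional strategies}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:order} shows that (1) implies (2).

Assume (2), and let $G$ be the disjoint union of all graphs whose vertex set is a cardinal smaller than $\kappa$.
By Fact~\ref{fact:closure}, for a compatible well-order the well-monotone graph $\widehat{G}$ is $\kappa$-universal. This gives (3).

Every game has an optimal strategy graph, so (3) implies (1) by Lemma~\ref{lem:positional}.

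Assume (1), and hence (2). By Fact~\ref{fact:best} and Lemma~\ref{lem:eps},
an optimal strategy graph of any game over $C \cup \set{\eps}$ has a value-preserving homomorphism into a well-monotone graph.
Lemma~\ref{lem:positional} for $\val^\eps$ gives (4).

Finally (4) implies (1), since a game over $C$ is a game over $C \cup \set{\eps}$ with the same values.
\end{proof}

\section*{Conclusions}
We have shown that saturation does not need a neutral letter.
Positionality alone allows one to well-order any graph and make it monotone without changing its values.
This proves the neutral letter conjecture, and shows that constructing well-monotone universal graphs is a complete method for proving positionality over arbitrary games.

Our two theorems concern the two extreme classes of games.
The game in Lemma~\ref{lem:extension} is finite in one case, while in the other it is uncountable and has infinite degree already for a countably infinite graph.
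Does adding a neutral letter also preserve positionality over countable games, or, for a finite alphabet, over games of finite degree?

\end{document}
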